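\documentclass{amsart}
\usepackage{amssymb, mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\sC}{\mathscr{C}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\iso}{\cong}
\newcommand{\ten}{\otimes}
\newcommand{\rtarr}{\longrightarrow}
\newcommand{\mm}{/\!\!/}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
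\DeclareMathOperator{\colim}{colim}

\title{Left and right adjoints for $p$-compact groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The dualizing object in the Wirthm\"uller isomorphism for compact Lie groups is
a representation sphere, and it is found by geometry. We show that an invertible
dualizing object, together with a map comparing the left and right adjoints,
exists for formal reasons in any equivariant context in which the groups
themselves are dualizable. We then construct a genuine equivariant stable
category, with finite isotropy, for every $p$-compact group, and we prove the
Wirthm\"uller isomorphism for every monomorphism of $p$-compact groups. For a
compact Lie group whose component group is a $p$-group, the construction
recovers genuine $p$-complete equivariant spectra, localized at the finite
$p$-subgroups. That category and its adjoint sphere therefore depend only on the
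$p$-completed classifying space.
\end{abstract}

\maketitle

\tableofcontents

For a closed subgroup of a compact Lie group, the induction functor $f_!$ and the
coinduction functor $f_*$ on genuine equivariant spectra agree up to a twist by
a representation sphere \cite{W, LMS}. Fausk, Hu, and May \cite{FHM} isolated a
formal part of this theorem. Their input is an object $C$ such that
$f_*S\iso f_!C$, where $S$ is the unit. The construction of $C$ and its
invertibility are left to geometry. They also express the hope that a theorem of
this kind holds wherever groups act in a triangulated setting. A natural test of
that hope is given by the $p$-compact groups of Dwyer and Wilkerson \cite{DW}.
These have most of the structure of compact Lie groups, and they include many
exotic examples \cite{Gr}, but they come with no manifolds, tangent spaces, or
tubular neighborhoods.

In \S\S1--2 we show that geometry is not needed to produce $C$. If a group,
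viewed as an object with left and right actions, is dualizable, then it has an
invertible ``adjoint object'' $A$. The ratio of two adjoint objects is the
required $C$, and there is a natural map
$\omega\colon f_!(M\ten C)\rtarr f_*M$. This part uses neither triangulations
nor generators. In \S3 we define the category $\sS_G$ of genuine $G$-spectra for
a $p$-compact group $G$. After some finiteness results in \S4, we prove our main
theorem in \S5: for every monomorphism $f\colon H\rtarr G$ of $p$-compact groups
and every genuine $H$-spectrum $M$,
$$f_*M\iso f_!(M\ten A_H\ten f^*A_G^{-1}).$$
The classification of $p$-compact groups is not used. In \S6 we identify $\sS_G$
and $A_G$ when $G$ comes from a compact Lie group. One consequence is that, at
odd primes, $SO(2n+1)$ and $Sp(n)$ have the same genuine $p$-complete stable
homotopy theory after localization at their finite $p$-subgroups. Subgroups $H$
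of any dimension are allowed in the main theorem, but equivalences in $\sS_G$
are detected by finite subgroups. We do not construct a theory with isotropy
groups of positive dimension; see Remark \ref{isotropy}.

The principle that a dualizable Hopf algebra is self-dual up to an invertible
twist goes back to Larson and Sweedler \cite{LS}. In homotopy theory it is due to
Klein \cite{Kl}, Bauer \cite{Ba}, and Rognes \cite{Ro}. In particular, Bauer
constructs dualizing spheres and proves duality theorems for $p$-compact groups;
see also his appendix to \cite{BCHV}. Those results are the closest to ours. They
concern Borel spectra, whose equivalences are detected by the trivial subgroup.
On the formal side, Balmer, Dell'Ambrogio, and Sanders \cite{BDS} construct a
canonical dualizing object for functors between rigidly compactly generated
categories, and they derive the Wirthm\"uller isomorphism from the hypothesis
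that it is invertible. Cnossen \cite{Cn} constructs dualizing objects from
diagonals in parametrized categories, and we borrow that point of view. Duality
for compact $G$-spaces is studied in \cite{Cn, HKK, Kr}; homogeneous spaces of
$p$-compact groups are not compact in that sense, and have only finite mod $p$
homology. The passage from finite groups to global spaces by limits is taken
from \cite{CLL, LNP, Re}.

\section{The starting point: a system of Wirthm\"uller contexts}

We use the language of $\infty$-categories, and we write $\iso$ for equivalences.
The first two sections can equally well be read for ordinary categories.

Let $\sT$ be a category with finite limits. We fix a class of maps in $\sT$,
called {\em faithful}, that contains the isomorphisms and is closed under
composition and pullback. We assume given a contravariant functor that assigns a
closed symmetric monoidal category $\sC(X)$ to each object $X$ and a strong
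symmetric monoidal functor $f^*\colon \sC(X)\rtarr\sC(Y)$ to each map
$f\colon Y\rtarr X$. All unit objects are denoted $S$, and $DM=\Hom(M,S)$. We
require that every $f^*$ have a right adjoint $f_*$. When $f$ is faithful, we
require that $f^*$ also have a left adjoint $f_!$ and that the canonical map
\begin{equation}\label{proj}
f_!(f^*N\ten M)\rtarr N\ten f_!M
\end{equation}
be an isomorphism. Thus each faithful map gives a Wirthm\"uller context in the
sense of \cite[\S2]{FHM}. Finally, consider a pullback square
$$\begin{array}{ccc}
Y' & \xrightarrow{\ h'\ } & Y\\
{\scriptstyle g'}\big\downarrow & & \big\downarrow{\scriptstyle g}\\
X' & \xrightarrow{\ h\ } & X
\end{array}$$
in which $g$ is faithful and $h$ is arbitrary. We require that the canonical map
\begin{equation}\label{bc}
g'_!h'^*\rtarr h^*g_!
\end{equation}
be an isomorphism. Passage to right adjoints gives
\begin{equation}\label{bc2}
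g^*h_*\iso h'_*g'^*.
\end{equation}
Similarly, (\ref{proj}) and its conjugate give
\begin{equation}\label{monads}
f_!f^*N\iso f_!S\ten N \quad\text{and}\quad f_*f^*N\iso \Hom(f_!S,N).
\end{equation}

\begin{lem}\label{retract}
Let $g$ be faithful, with $g_!S$ dualizable, and suppose that $rg=\id$. Then
there are natural isomorphisms
$$g_!M\iso g_!S\ten r^*M \quad\text{and}\quad g_*M\iso Dg_!S\ten r^*M.$$
Moreover, $M$ is a retract of $g^*g_*M$.
\end{lem}
\begin{proof}
Write $M\iso g^*r^*M$. Apply (\ref{monads}) for the first statement and a
triangular identity for the second.
\end{proof}

The pullback square above has an {\em exchange map}
$$e\colon g_!h'_*\rtarr h_*g'_!,$$
namely the adjoint of $h'_*\rtarr h'_*g'^*g'_!\iso g^*h_*g'_!$.

\begin{lem}\label{easy}
If $g_!S$ is dualizable, then $e$ is an isomorphism on all retracts of objects
of the form $g'^*E$.
\end{lem}
\begin{proof}
By (\ref{bc})--(\ref{monads}), the value of $e$ on $g'^*E$ is a map
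$$g_!S\ten h_*E\rtarr h_*(h^*g_!S\ten E).$$
We claim that it is the projection map $\pi$ of the pair $(h^*,h_*)$. Under
(\ref{bc2}), $g^*\pi$ is the projection map of $(h'^*,h'_*)$. By the naturality of
the latter with respect to the unit $\zeta\colon S\rtarr g^*g_!S$, the adjoint of
$\pi$ is $h'_*(h'^*\zeta\ten\id)$. Since $h'^*\zeta$ corresponds under (\ref{bc})
to the unit $S\rtarr g'^*g'_!S$, this is the adjoint of $e$. The map $\pi$ is an
isomorphism when its first variable is dualizable \cite[\S1]{FHM}.
\end{proof}

We only need exchange maps for product squares. For a map $u\colon U\rtarr V$ and
a faithful map $f\colon Y\rtarr X$, we write
$$e(u,f)\colon (\id\times f)_!(u\times\id)_*\rtarr (u\times\id)_*(\id\times f)_!$$
for the resulting map of functors $\sC(U\times Y)\rtarr\sC(V\times X)$. Since
mates are compatible with the pasting of squares,
\begin{equation}\label{paste}
e(vu,f)\iso (v\times\id)_*e(u,f)\circ e(v,f)(u\times\id)_*.
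\end{equation}

\section{The formal construction of dualizing objects}

Think of $X$ as the classifying object of a group $G$. Then the diagonal of $X$
has fiber $G$, with its left and right actions.

\begin{defn}
An object $X$ has {\em dualizable diagonal} if $\Delta\colon X\rtarr X\times X$
is faithful and $K_X=\Delta_!S$ is dualizable. Its {\em adjoint object} is then
$A_X=\pr_{1*}K_X$.
\end{defn}

\begin{thm}[Formal duality for diagonals]\label{formal}
If $X$ has dualizable diagonal, then $A_X$ is invertible and there is a natural
isomorphism
$$\Delta_!M\iso\Delta_*(M\ten A_X).$$
\end{thm}
\begin{proof}
We drop the subscript $X$. Define maps $X^2\rtarr X^3$ by
$$d_{12}(x,y)=(x,x,y),\quad d_{13}(x,y)=(x,y,x),\quad d_{23}(x,y)=(x,y,y).$$
The map $d_{ij}$ is the pullback of $\Delta$ along $\pr_{ij}$. Hence
$K_{ij}=\pr_{ij}^*K$ is isomorphic to $d_{ij!}S$. It is dualizable, so
(\ref{monads}) gives
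$$K_{ij}\ten E\iso d_{ij!}d_{ij}^*E\quad\text{and}\quad
DK_{ij}\ten E\iso d_{ij*}d_{ij}^*E.$$
The composite $\pr_{12}d_{13}$ is the identity, and $\pr_{23}d_{13}$ is the
transposition $\tau$ of $X^2$. By (\ref{bc}), $\tau^*K\iso K$. The composites
$\pr_{13}d_{12}$ and $\pr_{13}d_{23}$ are also identities. Therefore
$$d_{12*}K\iso DK_{12}\ten K_{13}\iso d_{13!}DK
\iso DK_{23}\ten K_{13}\iso d_{23*}K.$$
Apply $\pr_{12*}$. Since $\pr_{12}d_{12}=\Delta\pr_1$ and $\pr_{12}d_{23}=\id$,
we obtain $\Delta_*A\iso K$. By Lemma \ref{retract}, this reads
\begin{equation}\label{self}
K\iso DK\ten\pr_1^*A.
\end{equation}
Tensoring with $\pr_1^*M$ gives the asserted natural isomorphism.

By Lemma \ref{retract} again, $A$ is a retract of $\Delta^*\Delta_*A\iso\Delta^*K$
and is thus dualizable. Dualizing (\ref{self}), we find that
$$\Delta_*S\iso DK\iso K\ten\pr_1^*DA\iso\Delta_!DA\iso\Delta_*(DA\ten A).$$
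Applying $\pr_{1*}$, we conclude that $S\iso DA\ten A$.
\end{proof}

\begin{exmp}
Let $\sT$ be the category of spaces, declare all maps to be faithful, and let
$\sC(X)$ be the category of local systems of $E$-local spectra on $X$. Then $BG$
has dualizable diagonal exactly when $G$ is stably dualizable in the sense of
\cite{Ro}. The adjoint object is the dualizing spectrum of $G$, and the theorem
recovers Rognes's result that it is invertible.
\end{exmp}

Now let $f\colon Y\rtarr X$ be a faithful map between objects with dualizable
diagonals. Define the invertible object
$$C_f=A_Y\ten f^*A_X^{-1}.$$
The graph $\gamma=(\id,f)\colon Y\rtarr Y\times X$ is the pullback of the
diagonal of $X$ along $f\times\id$, and it has the retraction $\pr_1$. Pulling
back (\ref{self}) and using Lemma \ref{retract}, we obtain
\begin{equation}\label{graph}
\gamma_!M\iso\gamma_*(M\ten f^*A_X).
\end{equation}
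Let $t$ be the map from $Y$ to the terminal object, let $\Delta$ be the diagonal
of $Y$, and put $M'=M\ten f^*A_X^{-1}$. Since $(t\times\id)\Delta=\id$, Theorem
\ref{formal} gives
$$f_!(M\ten C_f)\iso f_!(t\times\id)_*\Delta_*(M'\ten A_Y)
\iso f_!(t\times\id)_*\Delta_!M'.$$
Since $(\id\times f)\Delta=\gamma$ and $(t\times\id)\gamma=f$, (\ref{graph}) gives
$$(t\times\id)_*(\id\times f)_!\Delta_!M'\iso(t\times\id)_*\gamma_*M\iso f_*M.$$

\begin{defn}\label{omega}
The comparison map
$$\omega\colon f_!(M\ten C_f)\rtarr f_*M$$
is the map that corresponds under these isomorphisms to the value of $e(t,f)$ on
the object $\Delta_!M'\iso\Delta_*(M\ten C_f)$.
\end{defn}

Two things remain to be checked in an application: that diagonals are
dualizable, and that this exchange map is an isomorphism. For $p$-compact
groups, both will come from Smith theory.

\section{Genuine spectra for $p$-compact groups}

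We fix a prime $p$. From now on, all spectra, equivariant or not, are
$p$-complete, and colimits and smash products are completed. Homology and
cohomology have coefficients in $\Fp$. A space, pair, or spectrum is
{\em $\Fp$-finite} if its total homology is finite dimensional. The letters $P$
and $Q$ denote finite p-groups. We write $\sO_P$ for the orbit category of $P$
and $\sS_P$ for the category of genuine $P$-spectra. A {\em $P$-space} is a
presheaf of spaces on $\sO_P$.

Let $\sT$ be the category of presheaves of spaces on the full subcategory of
spaces spanned by the $BP$. We write $BP$ for the represented presheaf, and we
call a map $BP\rtarr X$ a {\em point} of $X$. Restriction along homomorphisms
makes $BP\mapsto\sS_P$ a functor to presentably symmetric monoidal stable
categories \cite{CLL, LNP}. Extend it to a functor that takes colimits in $\sT$
to limits by setting
$$\sC(X)=\lim_{BP\to X}\sS_P.$$

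Call a map in $\sT$ faithful if it is right orthogonal to the maps
$BP\rtarr BQ$ induced by surjective homomorphisms. Faithful maps are closed under
composition and pullback, and if $g$ and $gf$ are faithful, then so is $f$. A
homomorphism induces a faithful map if and only if it is injective. By the
factorization of homomorphisms through their images, faithful maps with target
$BP$ are equivalent to $P$-spaces. We write $F\mm P\rtarr BP$ for the map that
corresponds to $F$. Its space of sections over $BQ$, for $Q\subset P$, is
$F^Q=F(P/Q)$. The functor $F\mapsto F\mm P$ preserves colimits and sends $P/Q$ to
$BQ$; see \cite{Re}.

These data satisfy the hypotheses of \S1; compare \cite{CLL}. Indeed, for an
inclusion of finite $p$-groups, and base change along a homomorphism,
(\ref{proj}) and (\ref{bc}) are the usual projection and double coset formulas.
For $F\mm P\rtarr BP$, the left adjoint is the colimit of the induction functors
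from the orbits of $F$, and the formulas persist because restriction functors and
smash products preserve colimits. The general case follows by passage to limits
\cite[4.7.4.18]{HA}.

A {\em $p$-compact group} $G$ is given by a pointed, connected, $p$-complete space
$BG$ whose loop space $G$ is $\Fp$-finite. A homomorphism $H\rtarr G$ is a pointed
map $BH\rtarr BG$, and it is a {\em monomorphism} if its homotopy fiber $G/H$ is
$\Fp$-finite. Finite $p$-groups are $p$-compact groups. Products of monomorphisms
are monomorphisms, and so is the diagonal $G\rtarr G\times G$.

\begin{defn}
For a $p$-compact group $G$, let $\bB G\in\sT$ be the presheaf
$BP\mapsto\Map(BP,BG)$. The category of {\em genuine $G$-spectra} is
$\sS_G=\sC(\bB G)$.
\end{defn}

For a finite $p$-group this is the usual category, and
$\bB(G\times H)\iso\bB G\times\bB H$. We use the same letter for a homomorphism
and the map that it induces in $\sT$. We need the following results of Dwyer and
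Wilkerson \cite[\S\S2, 4--7]{DW}, which rest on the work of Lannes.

\begin{thm}\label{DW}
Let $G$ be a $p$-compact group and let $\rho\colon BP\rtarr BG$ be a map.
\begin{enumerate}
\item[(i)] The group $\pi_0G$ is a finite $p$-group. The component of $\rho$ in
$\Map(BP,BG)$ is the classifying space of a $p$-compact group $C_G(\rho)$.
\item[(ii)] Up to homotopy, $\rho$ is the composite of a surjection of finite
$p$-groups and a monomorphism.
\item[(iii)] Let a group $\Gamma$ of order $p$ act on an $\Fp$-finite space $Z$,
and assume that $Z$ and $Z^{h\Gamma}$ are $p$-complete. Then $Z^{h\Gamma}$ and
the pair $(Z_{h\Gamma},Z^{h\Gamma}\times B\Gamma)$ are $\Fp$-finite.
\end{enumerate}
\end{thm}

\begin{lem}\label{fibers}
Let $f\colon H\rtarr G$ be a monomorphism and let $Z=G/H$. For every map
$BQ\rtarr BG$, the space $Z^{hQ}$ is $p$-complete and $\Fp$-finite. The map
$f\colon\bB H\rtarr\bB G$ is faithful, and its pullback along a point
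$BP\rtarr\bB G$ is $F\mm P$, where $F^Q=Z^{hQ}$.
\end{lem}
\begin{proof}
The space $Z^{hQ}$ is a homotopy fiber of $\Map(BQ,BH)\rtarr\Map(BQ,BG)$. By
Theorem \ref{DW}(i), the components of these mapping spaces are $p$-complete and
their fundamental groups are finite $p$-groups. By the fiber lemma
\cite[II.5.1]{BK}, $Z^{hQ}$ is $p$-complete. It is $\Fp$-finite by Theorem
\ref{DW}(iii) and induction along a composition series of $Q$.

To prove that $f$ is faithful, it suffices to consider surjections
$Q\rtarr Q/\Gamma$ with $\Gamma$ of order $p$. Given $B(Q/\Gamma)\rtarr BG$, we
must show that the map
$$Z^{h(Q/\Gamma)}\rtarr Z^{hQ}\iso(Z^{h\Gamma})^{h(Q/\Gamma)}$$
is an equivalence. Here $\Gamma$ acts trivially on $Z$, and the map is induced by
the inclusion of constant maps $s\colon Z\rtarr Z^{h\Gamma}$. The composite
$$Z\times B\Gamma\xrightarrow{s\times\id} Z^{h\Gamma}\times B\Gamma\rtarr Z_{h\Gamma}$$
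is an equivalence. By Theorem \ref{DW}(iii),
$H_*(Z^{h\Gamma},Z)\ten H_*(B\Gamma)$ is finite dimensional, hence zero. Thus $s$
is a homology isomorphism between $p$-complete spaces and is an equivalence. The
last statement holds by the description of $Z^{hQ}$ as a homotopy fiber.
\end{proof}

By a {\em finite subgroup} of $G$, we mean a faithful point $BP\rtarr\bB G$. By
the lemma and Theorem \ref{DW}(ii), these are exactly the points given by
monomorphisms. Maps between finite subgroups are given by injective
homomorphisms.

\begin{lem}\label{cofinal}
The object $\bB G$ is the colimit of its finite subgroups.
\end{lem}
\begin{proof}
It is the colimit of all of its points. By orthogonality, the factorization of
Theorem \ref{DW}(ii) gives a left adjoint to the inclusion of the finite subgroups
in the category of points. That inclusion is therefore cofinal.
\end{proof}

\section{Preliminaries on finite presheaves}

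The $P$-space $F$ of Lemma \ref{fibers} is usually far from being a finite
complex. We show that it becomes finite after stabilization and completion. The
methods are familiar from the study of chain complexes over orbit categories; see
for example \cite{HPY}.

Let $\sO$ be a small category with a conservative functor $u\colon\sO\rtarr\sO_P$,
and assume that $\pi_0\Aut(o)$ is a finite $p$-group for every object $o$. If
$u(o)=P/Q$, we call $|Q|$ the {\em order} of $o$. A map in $\sO$ that is not an
isomorphism strictly increases the order. Write $S[o]$ for the presheaf of
spectra $\Sigma^\infty_+\sO(-,o)$. A presheaf of spectra is {\em finite} if it lies
in the smallest stable subcategory that contains all $S[o]$.

Let $k_o$ be the covariant functor from $\sO$ to vector spaces that is constant
at $\Fp$ on the isomorphism class of $o$ and is zero elsewhere. We regard its
values as Eilenberg--Mac\,Lane spectra. The functor $N\mapsto N\ten_{\sO}k_o$
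preserves colimits and sends $S[o']$ to $k_o(o')$. Summing over isomorphism
classes, define
$$b(N)=\sum_{[o]}\dim\pi_*(N\ten_{\sO}k_o).$$

\begin{lem}\label{nakayama}
A uniformly bounded below presheaf of spectra $N$ is finite if and only if
$b(N)<\infty$.
\end{lem}
\begin{proof}
Necessity is clear. For sufficiency, suppose that $N\neq0$, and let $n$ be the
least degree in which some $N(o)/p$ has nonzero homotopy. By completeness, all
$N(o)$ are $n$-connective. Choose $o$ of maximal order such that
$\pi_nN(o)\ten\Fp\neq0$. By right exactness and the choice of $o$, the group
$\pi_n(N\ten_{\sO}k_o)$ is the space of coinvariants of $\pi_0\Aut(o)$ on
$\pi_nN(o)\ten\Fp$. It is nonzero since $\pi_0\Aut(o)$ is a finite $p$-group.
Choose an element of $\pi_nN(o)$ with nonzero image there. The cofiber $N'$ of the
resulting map $\Sigma^nS[o]\rtarr N$ satisfies $b(N')=b(N)-1$. The conclusion
follows by induction.
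\end{proof}

The next result is a variant of Chouinard's theorem. Its analogue for modules is
false; the Steenrod operations are what make subgroups of order $p$ suffice.

\begin{lem}\label{chouinard}
Let a finite $p$-group $W$ act on an $\Fp$-finite spectrum $N$. If $N_{h\Gamma}$ is
$\Fp$-finite for every subgroup $\Gamma$ of order $p$, then $N_{hW}$ is
$\Fp$-finite.
\end{lem}
\begin{proof}
We may assume that $|W|>p$ and that the result holds for proper subgroups. Let
$M=H^*(N_{hW})$. A nonzero class $\chi\in H^1(BW)$ determines a complex line with
Euler class $\beta\chi$. Its unit circle $S(\chi)$ has two cells, both of orbit
type $W/\ker\chi$. By the Gysin sequence, $M/(\beta\chi)M$ embeds in the
cohomology of $(N\wedge S(\chi)_+)_{hW}$, which is finite dimensional by induction.
Thus $M/aM$ is finite dimensional for every product $a$ of such classes
$\beta\chi$, and it suffices to find one such product that annihilates $M$.

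If $W$ is not elementary abelian, some such product is zero by Serre's theorem
\cite{Se}. Let $W$ be elementary abelian of rank $r\geq2$, and let
$R\subset H^*(BW)$ be the polynomial algebra on $r$ variables generated by the
$\beta\chi$. For a subgroup $\Gamma$ of order $p$, we have spectral sequences
$$H^*(W;H^*N)\Longrightarrow M\quad\text{and}\quad
H^*(W/\Gamma;H^*(N_{h\Gamma}))\Longrightarrow M.$$
The first shows that $M$ is finitely generated over $R$. The second shows that
$\dim M^n=O(n^{r-2})$. Hence the annihilator $I\subset R$ of $M$ is nonzero. By
the Cartan formula and induction on $i$, $I$ is stable under the Steenrod
operations $P^i$, or $Sq^i$ if $p=2$. By \cite[\S2]{Se}, a nonzero homogeneous
ideal of $R$ that is stable under these operations contains a product of nonzero
linear forms.
\end{proof}

\begin{prop}\label{finite}
For $F$ as in Lemma \ref{fibers}, the presheaf $\Sigma^\infty_+F$ on $\sO_P$ is
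finite.
\end{prop}
\begin{proof}
Consider the bounded below presheaves $N$ on $\sO_P$ with the following two
properties.
\begin{enumerate}
\item[(a)] Each $N(P/Q)$ is $\Fp$-finite.
\item[(b)] If $Q$ has index $p$ in $Q'\subset P$, then the cofiber of
$N(P/Q')\rtarr N(P/Q)$ has $\Fp$-finite homotopy orbits under $Q'/Q$.
\end{enumerate}
They form a stable subcategory. It contains the $S[o]$, since the complement of
$o^{Q'}$ in $o^Q$ is a finite free $Q'/Q$-set. It contains $\Sigma^\infty_+F$ by
Lemma \ref{fibers} and Theorem \ref{DW}(iii). We show that every such $N$ is
finite.

If $N\neq0$, choose $Q$ of maximal order with $N(P/Q)\neq0$, and let
$W=\Aut(P/Q)$. A subgroup of $W$ of order $p$ has the form $Q'/Q$, and
$N(P/Q')=0$. By (a), (b), and Lemma \ref{chouinard}, $N(P/Q)_{hW}$ is
$\Fp$-finite. By Lemma \ref{nakayama}, the restriction of $N$ to the full
subcategory $BW$ on the object $P/Q$ is finite. So is its left Kan extension $N'$
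to $\sO_P$. The counit $N'\rtarr N$ is an equivalence at $P/Q$, and $N'$ vanishes
on all other isomorphism classes of order at least $|Q|$. Its cofiber again
satisfies (a) and (b). We conclude by induction on the maximal order of an orbit
on which $N$ is nonzero and on the number of isomorphism classes of such orbits.
\end{proof}

\section{The Wirthm\"uller isomorphism theorem}

We first draw two consequences of Proposition \ref{finite}.

\begin{prop}\label{dualizable}
If $f\colon H\rtarr G$ is a monomorphism of $p$-compact groups, then $f_!S$ is
dualizable in $\sS_G$. In particular, $\bB G$ has dualizable diagonal.
\end{prop}
\begin{proof}
In a limit of symmetric monoidal categories, dualizability can be checked in each
term. By (\ref{bc}), the restriction of $f_!S$ to a point $BP\rtarr\bB G$ is the
genuine suspension spectrum of the $P$-space $F$ of Lemma \ref{fibers}. This is
the image of the presheaf $\Sigma^\infty_+F$ under the colimit preserving functor
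that sends $S[P/Q]$ to the orbit spectrum $P/Q_+\in\sS_P$. Orbit spectra are
dualizable, so Proposition \ref{finite} applies.
\end{proof}

We write $A_G$ for the adjoint object of $\bB G$. It is invertible by Theorem
\ref{formal}.

\begin{prop}\label{colimits}
If $f\colon H\rtarr G$ is a monomorphism of $p$-compact groups, then
$f_*\colon\sS_H\rtarr\sS_G$ preserves colimits.
\end{prop}
\begin{proof}
As $\sigma\colon BP\rtarr\bB G$ runs through the finite subgroups, the genuine
fixed point functors $(\sigma^*(-))^P$ preserve colimits and jointly detect
isomorphisms. It therefore suffices to show that $M\mapsto(\sigma^*f_*M)^P$
preserves colimits. Let $F\mm P$ be the pullback of $f$ along $\sigma$, and let
$\sE$ be the category of orbits over $F$. Then $F\mm P$ is the colimit over
$\sE$ of the objects $(P/Q)\mm P=BQ$.

Let $\sO$ be the category of pairs $(P/Q,y)$, where $y\colon(P/Q)\mm P\rtarr\bB H$
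is any map. The forgetful functor $u\colon\sO\rtarr\sO_P$ is a right fibration
and is therefore conservative. The exact sequence
$$\pi_0C_H(y)\rtarr\pi_0\Aut(P/Q,y)\rtarr\Aut(P/Q)$$
and Theorem \ref{DW}(i) show that $\sO$ satisfies the hypotheses of \S4. The
projection $F\mm P\rtarr\bB H$ gives a functor $v\colon\sE\rtarr\sO$ over $\sO_P$.

An object $M\in\sS_H$ determines a presheaf $\widetilde M$ on $\sO$ with
$\widetilde M(P/Q,y)=(y^*M)^Q$, and $M\mapsto\widetilde M$ preserves colimits.
By (\ref{bc2}),
$$(\sigma^*f_*M)^P\iso\lim_{\sE^{op}}\widetilde M\circ v.$$
This is the spectrum of maps from $N=\colim_{x\in\sE}S[v(x)]$ to $\widetilde M$,
so it suffices to show that the connective presheaf $N$ is finite. We have
$N\ten_{\sO}k_o\iso\colim_{\sE}k_o\circ v$. The sum of the $k_o$ over the
isomorphism classes above $P/Q$ is $k_{P/Q}\circ u$. Since
$\Sigma^\infty_+F\iso\colim_{x\in\sE}S[uv(x)]$, it follows that
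$$b(N)=b(\Sigma^\infty_+F).$$
Proposition \ref{finite} and Lemma \ref{nakayama} complete the proof.
\end{proof}

We turn to the exchange maps.

\begin{lem}\label{exchange}
Let $u\colon U\rtarr V$ be a map in $\sT$ such that
$$(u\times\id)_*\colon\sC(U\times BP)\rtarr\sC(V\times BP)$$
preserves colimits for every $P$. Then $e(u,f)$ is an isomorphism for every
monomorphism $f\colon H\rtarr G$ of $p$-compact groups.
\end{lem}
\begin{proof}
Write $h_X$ for $(u\times\id)_*\colon\sC(U\times X)\rtarr\sC(V\times X)$. By
(\ref{bc2}), these functors commute with restriction along faithful maps in the
variable $X$. Products in $\sT$ preserve colimits. By Lemma \ref{cofinal},
$h_{\bB G}$ is therefore the limit of the functors $h_{BP}$ over the finite
subgroups of $G$. It preserves colimits and has a right adjoint $h^!_{\bB G}$.
The map $e(u,f)$ is conjugate to the canonical map
\begin{equation}\label{conj}
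(\id\times f)^*h^!_{\bB G}\rtarr h^!_{\bB H}(\id\times f)^*,
\end{equation}
so that one is an isomorphism if and only if the other is.

Suppose first that $f$ is an inclusion $Q\subset P$ of finite $p$-groups. Then
$(\id\times f)_!S$ is the pullback of $P/Q_+$ and is dualizable. The diagonal
$BQ\rtarr BQ\times_{BP}BQ$ is the inclusion of a summand. By (\ref{bc}), every
$E\in\sC(U\times BQ)$ is thus a retract of $(\id\times f)^*(\id\times f)_!E$.
Lemma \ref{easy} shows that $e(u,f)$ is an isomorphism.

The right adjoints $h^!_{BP}$ therefore commute with all transition functors in
the diagram of finite subgroups of $G$. It follows that the right adjoint of the
limit functor is computed termwise \cite[4.7.4.18]{HA}. That is, (\ref{conj}) is
an isomorphism when $f$ is a finite subgroup of $G$.

For general $f$, let $\sigma$ be a finite subgroup of $H$. Then $f\sigma$ is a
finite subgroup of $G$. The maps (\ref{conj}) for $\sigma$ and $f\sigma$ are
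isomorphisms, so the map for $f$ becomes an isomorphism on applying
$(\id\times\sigma)^*$. These functors jointly detect isomorphisms.
\end{proof}

\begin{thm}[Wirthm\"uller isomorphism for $p$-compact groups]\label{main}
Let $f\colon H\rtarr G$ be a monomorphism of $p$-compact groups. Then
$f^*\colon\sS_G\rtarr\sS_H$ has a left adjoint $f_!$ and a right adjoint $f_*$,
the objects $A_G$ and $A_H$ are invertible, and
$$\omega\colon f_!(M\ten A_H\ten f^*A_G^{-1})\rtarr f_*M$$
is an isomorphism for every genuine $H$-spectrum $M$.
\end{thm}
\begin{proof}
Only the last statement remains to be proven. Let $t\colon\bB H\rtarr *$. Suppose
first that $H$ is a finite $p$-group. Then
$(t\times\id)_*\colon\sS_{H\times P}\rtarr\sS_P$ is the genuine $H$-fixed point
functor, which preserves colimits. By Lemma \ref{exchange}, $e(t,f)$ is an
isomorphism, and so is $\omega$.

Now let $H$ be arbitrary. The source and target of $\omega$ preserve colimits, the
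latter by Proposition \ref{colimits}. As $\rho\colon BP\rtarr\bB H$ runs through
the finite subgroups, the functors $\rho^*$ jointly detect isomorphisms. Hence the
objects $\rho_!N$ generate $\sS_H$ under colimits, and we may assume that
$M=\rho_!N$.

By (\ref{proj}), the case already proven, and the invertibility of $C_\rho$, there
is an $N'\in\sS_P$ such that $M\ten C_f\iso\rho_*N'$. Since
$\Delta\rho=(\rho\times\id)\circ(\id,\rho)$, the object $\Delta_*(M\ten C_f)$
lies in the image of
$$(\rho\times\id)_*\colon\sC(BP\times\bB H)\rtarr\sC(\bB H\times\bB H).$$
By Definition \ref{omega}, it suffices to show that $e(t,f)$ is an isomorphism on
this image. The map $t\rho\colon BP\rtarr *$ satisfies the hypothesis of Lemma
\ref{exchange}, as we saw in the first paragraph. So does $\rho$, by Proposition
\ref{colimits} applied to the monomorphisms $P\times Q\rtarr H\times Q$. Thus
$e(t\rho,f)$ and $e(\rho,f)$ are isomorphisms, and (\ref{paste}) gives the
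conclusion.
\end{proof}

Taking $M=S$ and using (\ref{monads}), we obtain Atiyah duality for orbits.

\begin{cor}
The genuine $G$-spectrum $G/H_+=f_!S$ is dualizable, and its dual is
$f_!(A_H\ten f^*A_G^{-1})$.
\end{cor}

The object $A_G$ has the fixed point dimensions expected of an adjoint
representation. Recall that the dimension of a $p$-compact group is the top degree
in which its homology is nonzero. Write $\Phi^P$ for the geometric fixed point
functor.

\begin{prop}
For any $\rho\colon BP\rtarr\bB G$, the spectrum $\Phi^P\rho^*A_G$ is a sphere of
dimension $\dim C_G(\rho)$.
\end{prop}
\begin{proof}
It is an invertible $p$-complete spectrum, hence a sphere $S^d$. The symmetric
monoidal functor $\Phi^P\rho^*\Delta^*$ sends $K_{\bB G}$ to
$\Sigma^\infty_+C_G(\rho)$, by Lemma \ref{fibers}. Applying it to (\ref{self}), we
find that $H_i(C_G(\rho))\iso H^{d-i}(C_G(\rho))$ for all $i$. This determines $d$.
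\end{proof}

\section{The comparison with compact Lie groups}

Let $L$ be a compact Lie group such that $\pi_0L$ is a $p$-group. The completion
of $BL$ is the classifying space of a $p$-compact group $\widehat L$. Let $\sF$ be
the family of finite $p$-subgroups of $L$. Let $\sS_{L,\sF}$ be the localization
of the category of genuine $p$-complete $L$-spectra at the maps that restrict to
equivalences of genuine $P$-spectra for all $P\in\sF$.

Let $X_L\in\sT$ be the presheaf
$$X_L(BP)=\Hom(P,L)_{hL}\iso\coprod_{[\rho]}BC_L(\rho),$$
where $\rho$ runs through the conjugacy classes of homomorphisms. Its diagonal is
faithful. Its faithful points are given by the injective homomorphisms, and they
form the topological category of orbits $L/P$ with $P\in\sF$; see \cite{Re}. As
in Lemma \ref{cofinal}, $\sC(X_L)$ is the limit of the $\sS_P$ over this orbit
category. This limit is the category of genuine $L$-spectra parametrized over the
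universal space $E\sF$; see \cite{Cn, MS} for these categories and their base
change isomorphisms. Since $E\sF\times E\sF\simeq E\sF$, base change shows that
restriction along $E\sF\rtarr *$ has a fully faithful left adjoint. Restriction is
therefore a localization, and
\begin{equation}\label{local}
\sS_{L,\sF}\iso\sC(X_L).
\end{equation}

Passage to classifying spaces gives a map $c\colon X_L\rtarr\bB\widehat L$. By the
theorem of Dwyer and Zabrodsky \cite{DZ}, in the completed form of
\cite{JMO, BrK}, the map $X_L(BP)\rtarr\Map(BP,B\widehat L)$ is a bijection on
components and is $p$-completion on each of them. Moreover, each $\pi_0C_L(\rho)$
is a $p$-group \cite[A.4]{JMO}. By the fiber lemma,
$C_L(\rho)\rtarr C_{\widehat L}(\rho)$ is a homology isomorphism.

\begin{thm}\label{lie}
There is a symmetric monoidal equivalence $\sS_{\widehat L}\iso\sS_{L,\sF}$. It
carries $A_{\widehat L}$ to the sphere $S^{\mathfrak l}$ of the adjoint
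representation of $L$.
\end{thm}
\begin{proof}
By (\ref{local}), the first statement asserts that $c^*$ is an equivalence. It
detects isomorphisms, since every point of $\bB\widehat L$ lifts to $X_L$. It
suffices to show that the counit $c^*c_*\rtarr\id$ is an isomorphism.

If $\rho\colon BP\rtarr X_L$ is faithful, then so is $c\rho$, because
$\widehat L/P$ has the homology of the manifold $L/P$. Restriction along a
faithful map preserves limits, and it follows that $c^*$ preserves limits. Every
object $M$ of $\sC(X_L)$ is the limit of the objects $\rho_*\rho^*M$ over the
faithful points. We therefore need only show that
\begin{equation}\label{counit}
(c\sigma)^*(c\rho)_*N\rtarr\sigma^*\rho_*N
\end{equation}
is an isomorphism for faithful points $\rho\colon BP\rtarr X_L$ and
$\sigma\colon BQ\rtarr X_L$ and all $N\in\sS_P$.

The fiber product of $\rho$ and $\sigma$ is the pullback of the diagonal along
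$\rho\times\sigma$. By (\ref{bc})--(\ref{monads}),
$$\sigma^*\rho_*N\iso\pr_{2*}\Hom((\rho\times\sigma)^*\Delta_!S,\pr_1^*N).$$
The same formula holds for $c\rho$ and $c\sigma$, and (\ref{counit}) is induced by
the map
$$(\rho\times\sigma)^*\Delta_!S\rtarr(c\rho\times c\sigma)^*\Delta_!S.$$
This is the suspension spectrum of a map of $(P\times Q)$-spaces. On the fixed
points of a subgroup $R\subset P\times Q$, it is the map from a space of paths
between two points of $X_L(BR)$ to the space of paths between their images in
$\Map(BR,B\widehat L)$. By the results quoted above, either both spaces are empty
or the map is a homology isomorphism. The map of $p$-complete suspension spectra
is thus an equivalence, as required.

The equivalences for $L$ and $L\times L$ commute with $\Delta^*$ and hence with
its adjoints. By base change, so do the localization functors of (\ref{local}).
The classical Wirthm\"uller isomorphism for the diagonal subgroup of $L\times L$
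\cite{LMS} now gives $\Delta_!S\iso\Delta_*S^{\mathfrak l}$. Applying $\pr_{1*}$,
we obtain $A_{\widehat L}\iso S^{\mathfrak l}$.
\end{proof}

\begin{cor}
Let $L$ and $L'$ be compact Lie groups whose component groups are $p$-groups. An
equivalence between the $p$-completions of $BL$ and $BL'$ induces a symmetric
monoidal equivalence $\sS_{L,\sF}\iso\sS_{L',\sF}$ that preserves adjoint spheres.
\end{cor}

\begin{exmp}
For odd $p$, Friedlander \cite{Fr} proved that $BSO(2n+1)$ and $BSp(n)$ have
equivalent $p$-completions. Hence $\sS_{SO(2n+1),\sF}\iso\sS_{Sp(n),\sF}$,
although the two Lie algebras are not isomorphic when $n\geq3$. Similarly, for
connected $L$, the unstable Adams operations of $p$-adic unit degree act on
$\sS_{L,\sF}$ by symmetric monoidal equivalences.
\end{exmp}

\begin{rem}\label{isotropy}
There is a reason to restrict the isotropy. If $L$ is a torus of rank two, then
$GL_2(\mathbb{Z}_p)$ acts on $B\widehat L$. It permutes the finite $p$-subgroups of
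$L$, but it does not preserve the set of completions of circle subgroups of $L$.
A theory with isotropy of positive dimension that is functorial in $B\widehat L$
would have to allow $p$-adic subtori that are not subgroups of $L$. Theorem
\ref{formal} would supply its dualizing objects, provided that it satisfied the
hypotheses of \S1 and had dualizable diagonals.
\end{rem}

\end{document}
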